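\documentclass[leqno,a4paper,12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{Thm}{Theorem}[subsection]
\newtheorem{MainThm}[Thm]{Main Theorem}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Ex}[Thm]{Example}
\newenvironment{Proof}{\par\noindent{\it Proof.}\quad}{\hfill{\bf q.e.d.}\par\medskip}
\newenvironment{Proofof}[1]{\par\noindent{\it Proof of #1.}\quad}{\hfill{\bf q.e.d.}\par\medskip}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Eh}{\mathcal{E}}
\newcommand{\Ch}{\mathcal{C}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\tA}{\widetilde{A}}
\newcommand{\sgn}{\mathrm{sgn}}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\title{On the kernel of the differential\\ of the elliptic Bloch groups}
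\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Main Theorem of Wildeshaus's paper \emph{On the Eisenstein symbol} asserts,
under a vanishing hypothesis, that a restriction map $\varrho_k$ identifies a
motivic cohomology group with the kernel of the differential on the $k$-th
elliptic Bloch group. By a short argument without spectral sequences, and under
a weaker hypothesis, we prove that $\varrho_k$ is surjective and compute its
kernel. Bijectivity follows if one further group vanishes, and hence under the
elliptic Beilinson--Soul\'e conjecture. We do not prove injectivity under the
original hypothesis alone. The original argument for it uses an incorrect
auxiliary result, and we show that the assertion itself implies the classical
Beilinson--Soul\'e conjecture.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

Beilinson's Eisenstein symbol \cite{B} attaches motivic cohomology classes to
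torsion divisors on an elliptic curve. The weak elliptic Zagier conjecture
\cite{W1} predicts a similar construction for suitable divisors whose support
is not torsion. For $K_2$ of an elliptic curve over a field, a stronger result
is due to Goncharov and Levin \cite{GL}.

Let $\Eh$ be an elliptic curve over a regular base $B$, and $P$ a set of pairwise
disjoint sections. Write $H^i(X,j)$ for $H^i_{\mathcal M}(X,\Q(j))$, and
$\Eh^{(n)}\subset\Eh^{n+1}$ for the subscheme where the coordinates add up to
zero. Following de Jeu's work on the classical conjecture \cite{J}, Wildeshaus
\cite{W} defines groups $\Bl_k$, differentials $d_k$ on them, and maps
\[
\varrho_k: H^{k-1}(\Eh^{(k-2)},k-1)^{\sgn}\longrightarrow\ker(d_k),\qquad k\ge2 .
\]
His Eisenstein symbol is the inverse of $\varrho_k$. Main Theorem 2.2.10 of
\cite{W} asserts that $\varrho_k$ is bijective provided that
\[
H^i(\Eh^m,m)_{-,\ldots,-}=0\quad\text{for }2\le m\le k-2,\quad 2m+2-k\le i\le m .
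\tag{$W_k$}
\]

Our \emph{first} aim is a simple proof. Assuming only the cases $i=m$ of $(W_k)$,
we show that $\varrho_k$ is surjective, and that its kernel comes exactly from
products of points of $P$ with classes in $H^{k-1}(\Eh^{k-1},k-1)_{-,\ldots,-}$
(Main Theorem~\ref{main}). In particular, $\varrho_k$ is bijective if
\[
H^m(\Eh^m,m)_{-,\ldots,-}=0\quad\text{for }2\le m\le k-1 .
\]
So the elliptic Beilinson--Soul\'e conjecture implies that all $\varrho_k$ are
bijective. This is the form in which the theorem is used to reduce the weak
Zagier conjecture to the vanishing conjecture (\cite{W}, 2.2.13 and 2.3.5~(a)).

In one respect this falls short of the statement in \cite{W}: \emph{we do not
prove that $(W_k)$ alone implies injectivity.} Our \emph{second} aim is to
explain why. In \cite{W}, the products just mentioned are discarded by means of
Theorem~3.5.1, which is incorrect (Example~\ref{counter}). Moreover, if $(W_k)$
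always implied injectivity, then the classical Beilinson--Soul\'e conjecture
would hold for all smooth varieties over algebraically closed fields
(Theorem~\ref{range}). That conjecture is open already in weight two; see for
instance \cite{KRS}.

The only earlier treatment of the theorem known to us is the one in \cite{W}.
The Bloch groups are defined modulo products with units, and the work there
consists in passing to this quotient in a residue spectral sequence. It requires
de Jeu's acyclic complexes, split monomorphisms of exact couples, a generalized
notion of filtration of a scheme, a second spectral sequence, and a double
induction (loc.\ cit., 3.3, 3.4 and 3.8). We replace all this by three steps.
\begin{enumerate}
\item[(A)] Dividing out products with units has the same effect as removing from
$\Eh$ only sections $\pm s_1,\ldots,\pm s_r$ with the $s_i$ \emph{linearly
independent}. After this change there is no quotient to take.
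\item[(B)] A class in $\ker(d_k)$ has residue zero in every coordinate.
\item[(C)] A class without residues extends to $\Eh^k$, one coordinate at a time.
\end{enumerate}

The definitions below are those of \cite{W}, and the quotient by units goes back
to \cite{J}. That products with units are split by residues is used in \cite{W},
3.2.2, and the torsion case of (A) is stated in loc.\ cit., 2.2.9~(a). Step (B)
is an explicit form of the end of the proof of loc.\ cit., 3.6.5, and the
injectivity needed in (C) appears for $k=3$ as loc.\ cit., 3.6.4. No result of
\cite{W} is used in our proofs. All references to \cite{W} concern the arXiv
version of June 2000.

Section~\ref{I} contains the definitions and statements, and Section~\ref{II}
the proofs.

\section{The elliptic Bloch groups}\label{I}

Subsection~\ref{setup} fixes the notation and lists the standard facts we use.
The Bloch groups are defined in Subsection~\ref{constr}, and the results are
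stated in Subsection~\ref{results}.

\subsection{The geometric set-up}\label{setup}

Let $B$ be regular, noetherian and connected, and $\pi:\Eh\to B$ an elliptic
curve. Products are taken over $B$. We use the usual formalism of rational
motivic cohomology of regular schemes (\cite{So}, \cite{CD}): inverse images,
products, proper direct images, Mayer--Vietoris and localization sequences, and
purity. We have $H^0(B,0)=\Q$, $H^1(X,1)=\mathcal O^*(X)_\Q$ and
$H^2(X,1)=\Pic(X)_\Q$.

Fix a set $P\subset\Eh(B)$ of pairwise disjoint sections. Let $\Ch$ be the
directed set of open subschemes $U=\Eh-D$, where $D\subset P$ is finite,
possibly empty, and $D=-D$. Since $\Ch$ depends only on $P\cap -P$, we assume
$P=-P$. Write $P_\Q$ for the span of $P$ in $\Eh(B)_\Q$, and $K_U:=\Q[D]_-$ for
the $(-1)$-eigenspace of $[-1]$.

A class is \emph{odd} in a coordinate if $[-1]$, applied in that coordinate,
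changes its sign. The subscript $-,\ldots,-$ means odd in all coordinates. For
$X=U_1\times\dots\times U_n$ with $U_i\in\Ch$, put
\[
A^q(X):=H^{n+q}(X,n)_{-,\ldots,-}.
\]
Then $A^0(\Eh)=0$, because all units on $\Eh$ come from $B$. Also
$A^1(\Eh)=\Eh(B)_\Q$, where $s$ corresponds to the class $[s]$ of the divisor
$\frac12((s)-(-s))$. We write $c$ for the map sending a divisor to its class.

Let $Y$ be a product as above, and let $U=\Eh-D\subset U'=\Eh-D'$ lie in $\Ch$.
Localization gives the long exact \emph{residue sequence}
\[
\to A^q(Y\times U')\to A^q(Y\times U)\xrightarrow{\res}
A^q(Y)\otimes\Q[D-D']_-\xrightarrow{\gamma}A^{q+1}(Y\times U')\to
\tag{1}
\]
Here $\gamma$ is the exterior product with the class of a divisor. The residue
commutes with restrictions and with permutations of coordinates, and up to sign
with multiplication by classes from $Y$. If $U$ stands in the $j$-th place, we
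write $\res_j$ and $\gamma_j$; unless stated otherwise, $U'=\Eh$. For $Y=B$ we get
\[
\res:A^0(U)\xrightarrow{\ \sim\ }\ker(c:K_U\to P_\Q). \tag{2}
\]

We also use the decomposition $h(\Eh)=\Q(0)\oplus h^1\oplus\Q(-1)$ of the
relative motive, compatible with cup product and the group law (\cite{BL}, 5.4;
\cite{AHP}, Thm.~3.3). For $Y$ smooth over $B$, it gives the following.
\begin{enumerate}
\item[(E1)] The kernel of $\pi_*$ on $H^i(\Eh\times Y,j)$ is the direct sum of
$\pi^*H^i(Y,j)$ and the classes which are odd in the first coordinate.
\item[(E2)] For such an odd class $v$, the pull-back $v(a)\in H^i(Y,j)$ along
$a\in\Eh(Y)$ is additive in $a$.
\item[(E3)] Let $\Delta$ be the diagonal of $\Eh^2$. Then $\tr:=\pi_*\Delta^*$
maps the part of $H^i(\Eh^2\times Y,j)$ which is odd and symmetric in the first
two coordinates isomorphically onto $H^{i-2}(Y,j-1)$.
\end{enumerate}
Let $\Delta^-$ be the graph of $[-1]$, and $\delta:=\frac14([\Delta^-]-[\Delta])
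\in H^2(\Eh^2,1)$. This class is odd and symmetric, and
$\tr\delta=\frac14(4-0)=1$. So the inverse of the isomorphism in (E3) is
$u\mapsto\delta\times u$.

\subsection{Construction of the groups}\label{constr}

Let $k\ge2$. We write $\Alt$ for the projector onto the sign eigenspace of the
full symmetric group. A class in $A^1(U^n)$ is \emph{decomposable in the $j$-th
coordinate} if it lies in the image of the product map from
$A^1(U^{n-1})\otimes A^0(U)$, the second factor being put in the $j$-th place.
Let $\tA^1(U^n)$ be the quotient by the span of these classes for all $j$.

\begin{Def}[\cite{W}, 2.1.5 and 2.1.7]\label{bloch}
(a) Let $Z_k(U)$ be the space of those $y\in A^1(\Eh\times U^{k-1})$ which are
alternating in the last $k-1$ coordinates and satisfy $\Alt(y|_{U^k})=0$. Let
$p(y)$ be the class of $\frac12(1+(12))\,y|_{U^k}$ in $\tA^1(U^k)$. Put
\[
\Bl_k(U):=p(Z_k(U)),\qquad \Bl_k:=\varinjlim_{U\in\Ch}\Bl_k(U).
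\]
(b) For $k\ge3$, the map $d_k:\Bl_k(U)\to\tA^1(U^{k-1})\otimes P_\Q$ is induced by
$(1\otimes c)\res_k$. For $k=2$, the element $d_2(p(y))$ is the symmetrization of
$(1\otimes c)\res_2y\in A^1(\Eh)^{\otimes2}$. On $\Bl_k$, take the direct limit.
\end{Def}

For $k\ge3$ the definition makes sense: $(1\otimes c)\res_k$ preserves
decomposability in a coordinate $j<k$, and by (2) it kills the classes
decomposable in the last one. For $k=2$, see Corollary~\ref{reduce}. Only the
kernel of $d_k$ matters here, so we have not cut down its target.

Let $e\in\Q[\fS_k]$ be the projector which symmetrizes in the coordinates $1,2$
and alternates in $3,\ldots,k$, and put $M_k:=eA^1(\Eh^k)$. Let
$\Sigma:\Eh^k\to\Eh^{k-1}$ add the first two coordinates, and let $\vartheta$ be
the inclusion of $\Eh^{(k-2)}$ into $\Eh^{k-1}$.

\begin{Prop}[cmp.\ \cite{W}, 2.1.1 and 2.1.9]\label{source}
(a) The map
\[
\jmath:=\Alt\circ\,\vartheta^*\Sigma_*:M_k\longrightarrow
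H^{k-1}(\Eh^{(k-2)},k-1)^{\sgn}
\]
is an isomorphism.\\
(b) For each $U\in\Ch$, restriction maps $M_k$ into the kernel of $d_k$ on
$\Bl_k(U)$.
\end{Prop}

The proof is in Subsection~\ref{powers}. The map $\varrho_k$ is defined as
$\jmath^{-1}$ followed by restriction.

\subsection{Statement of the results}\label{results}

Let $I_k\subset A^1(\Eh^k)$ be the $\Q[\fS_k]$-submodule generated by the products
\[
[s]\times\alpha,\qquad s\in P,\quad
\alpha\in A^0(\Eh^{k-1})=H^{k-1}(\Eh^{k-1},k-1)_{-,\ldots,-}.
\]

\begin{MainThm}\label{main}
Let $k\ge2$, and assume that $H^m(\Eh^m,m)_{-,\ldots,-}=0$ for $2\le m\le k-2$.
Then the sequence
\[
0\longrightarrow eI_k\xrightarrow{\ \jmath\ }H^{k-1}(\Eh^{(k-2)},k-1)^{\sgn}
\xrightarrow{\ \varrho_k\ }\ker(d_k)\longrightarrow0
\]
is exact.
\end{MainThm}

The hypothesis is part of $(W_k)$, and it is empty for $k\le3$. Since
$A^0(\Eh)=0$, we obtain:

\begin{Cor}\label{iso}
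The map $\varrho_k$ is bijective if $H^m(\Eh^m,m)_{-,\ldots,-}=0$ for
$2\le m\le k-1$. In particular, $\varrho_2$ is always bijective, and all
$\varrho_k$ are bijective if $\Eh$ satisfies the elliptic Beilinson--Soul\'e
conjecture (\cite{W}, 2.2.12).
\end{Cor}

\begin{Rem}\rm
The proof uses only the formal properties listed in Subsection~\ref{setup}. It
applies equally to the absolute cohomology theories of \cite{W}, with their
coefficients, if $P_\Q$ is replaced by the span of the classes $[s]$. There,
$A^0(\Eh^m)$ is the space of morphisms from the unit object to a pure sheaf of
weight $-m$, and so vanishes for $m\ge1$. Hence $\varrho_k$ is always bijective
in absolute cohomology, as asserted in \cite{W}, 2.2.1. For the same reason, the
regulators kill the motivic group $I_k$.
\end{Rem}

The next result shows what it would mean to do without the index $m=k-1$.

\begin{Thm}\label{range}
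Let $F$ be an algebraically closed field. Suppose that $(W_k)$ implies the
injectivity of $\varrho_k$, for all $k$, all smooth connected $F$-varieties $B$,
and all $\Eh$ and $P$ over $B$. Then
\[
H^i(B,j)=0\quad\text{for } i\le0<j
\]
for every smooth $F$-variety $B$.
\end{Thm}

\section{The proofs}\label{II}

Subsection~\ref{powers} checks that $\varrho_k$ is defined. Step (A) of the
introduction is Subsection~\ref{indep}. The case $k=2$, where the differential
has a different definition, is Subsection~\ref{two}. Steps (B) and (C) follow in
Subsection~\ref{proof}. The last subsection proves Theorem~\ref{range}, and is
not needed for the Main Theorem.

\subsection{Powers of an elliptic curve}\label{powers}

Part (a) of Proposition~\ref{source} amounts to a classical description of the
sign eigenspace of $\Eh^{(n)}$ (\cite{De}, 8.7). We give a direct proof.
\medskip

\begin{Proofof}{Proposition~\ref{source}}
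(a) Put $n=k-2$, and identify $\Eh^{(n)}$ with $\Eh^n$ by the last $n$
coordinates. By (E3), the elements of $M_k$ are uniquely of the form
$\delta\times u$, with $u\in H^{k-1}(\Eh^n,k-1)$ odd and $\fS_n$-alternating.
Since $\Sigma_*\delta=\frac14(0-4)=-1$, we have $\jmath(\delta\times u)=-\Alt u$,
the alternation being over $\fS_{n+1}$. This settles $n=0$. For $n\ge1$, the
group $\fS_{n+1}$ is generated by $\fS_n$ and the transposition
\[
\sigma:(x_1,\ldots,x_n)\longmapsto(-x_1-\dots-x_n,x_2,\ldots,x_n).
\]
So it suffices to show that an $\fS_n$-alternating class $u$ satisfies
$\sigma^*u=-u$ if and only if it is odd in the first coordinate (and hence in all).

Let $\pi$ forget the first coordinate. Either condition implies $\pi_*u=0$, so by
(E1) we may write $u=v+\pi^*w$, with $v$ odd in that coordinate. For $j\ge2$, the
alternating class $u$ vanishes on the locus $x_1=x_j$, so $v(x_j)=-w$. By (E2),
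$\sigma^*v=-v+(n-1)\pi^*w$, and therefore $\sigma^*u=-u+(n+1)\pi^*w$. Both
conditions thus mean that $\pi^*w=0$.

(b) First, a class $x$ which is odd and symmetric in three coordinates $\Eh$ is
zero. Indeed, write $x=\delta\times u$ by (E3). The trace over the first two of
the coordinates is $u$. The trace over the last two is
$\frac14([-1]^*u-u)=-\frac12u$. By symmetry these agree, so $u=0$.

For $\xi\in M_k$ and $j\ge3$, it follows that $\xi+(1j)\xi+(2j)\xi=0$. Put
$\eta:=\xi-\sum_{j\ge3}(2j)\xi$. This is $k-1$ times the alternation of $\xi$ in
the coordinates $2,\ldots,k$, and $\Alt\eta=0$ because $(12)\xi=\xi$. Hence
$\eta$ restricts to an element of $Z_k(U)$. Moreover,
\[
(1+(12))\eta=2\xi-\sum_{j\ge3}\bigl((2j)\xi+(1j)\xi\bigr)=k\xi .
\]
So $\xi$ restricts to $p(\frac2k\eta)$. The differential kills this class, since
classes coming from $\Eh^k$ have no residues.
\end{Proofof}

\subsection{Independent sections}\label{indep}

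Fix $U=\Eh-D$ in $\Ch$. Choose $s_1,\ldots,s_r\in D$ whose classes form a basis
of $c(K_U)$, and put
\[
D_0:=\{\pm s_1,\ldots,\pm s_r\},\qquad W:=\Eh-D_0\supset U .
\]
Then $c:K_W\to c(K_U)$ is bijective. By (2) we have $A^0(W)=0$, and so
$\tA^1(W^n)=A^1(W^n)$.

\begin{Lem}\label{split}
Let $Y$ be a product of members of $\Ch$. Restriction maps $A^1(Y\times W^n)$
isomorphically onto a complement, in $A^1(Y\times U^n)$, of the span of the
classes decomposable in one of the last $n$ coordinates. In particular,
\[
A^1(W^n)\xrightarrow{\ \sim\ }\tA^1(U^n).
\]
\end{Lem}

\begin{Proof}
We have $K_U=K_W\oplus\Q[D-D_0]_-$, and also $K_U=K_W\oplus\ker(c)$. So by (2),
the residue along $D-D_0$ is an isomorphism from $A^0(U)$ to $\Q[D-D_0]_-$.
Multiplication by $A^0(U)$ therefore splits the sequence (1) for $U\subset W$ in
every degree, and
\[
A^1(Y\times U)=A^1(Y\times W)\ \oplus\ A^1(Y)\otimes A^0(U).
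\]
Applying this in each of the $n$ coordinates gives
\[
A^1(Y\times U^n)=\bigoplus_{J\subset\{1,\ldots,n\}}
A^1(Y\times W^{n-|J|})\otimes A^0(U)^{\otimes J}.
\]
By the same formula for $n-1$, the classes decomposable in the $j$-th coordinate
form the sum of the terms with $j\in J$. The term $J=\emptyset$ remains.
\end{Proof}

\begin{Cor}\label{reduce}
The map $d_2$ is well defined. For all $k\ge2$, restriction is an isomorphism
$\Bl_k(W)\to\Bl_k(U)$ which identifies the kernels of $d_k$.
\end{Cor}

\begin{Proof}
Injectivity follows from the lemma. Let $y\in Z_k(U)$, and let
$y_0\in A^1(\Eh\times W^{k-1})$ be its component given by the lemma. By
uniqueness, $y_0$ is alternating in the last $k-1$ coordinates. The
$\fS_k$-equivariant isomorphism $A^1(W^k)\cong\tA^1(U^k)$ sends $y_0|_{W^k}$ to
the class of $y|_{U^k}$. Hence $y_0\in Z_k(W)$, and $p(y_0)$ maps to $p(y)$.

For $k\ge3$, the lemma also identifies the targets of $d_k$. For $k=2$, the
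classes $y$ and $y_0$ have the same image under $(1\otimes c)\res_2$, by (2).
Furthermore $p(y_0)=y_0|_{W^2}$ determines $y_0$, by (1) and $A^0(W)=0$. So that
image depends only on $p(y)$.
\end{Proof}

Direct limits are exact, and $P_\Q$ is the union of the spaces $c(K_U)=c(K_W)$.
The Main Theorem is thus reduced to the following claims about $W$.
\begin{enumerate}
\item[(i)] If $y\in Z_k(W)$ and $d_k(p(y))=0$, then $y|_{W^k}$ extends to a class
$\xi\in A^1(\Eh^k)$.
\item[(ii)] The kernel of $A^1(\Eh^k)\to A^1(W^k)$ is
$\sum_{j=1}^k\gamma_j\bigl(A^0(\Eh^{k-1})\otimes K_W\bigr)$.
\end{enumerate}
Indeed, in (i) the class $e\xi\in M_k$ restricts to $p(y)$, which gives
surjectivity. As $U$ varies, the spaces in (ii) have union $I_k$, and
$M_k\cap I_k=eI_k$.

\subsection{The case $k=2$}\label{two}

Since $A^0(\Eh)=A^0(W)=0$, the restrictions
$A^1(\Eh^2)\to A^1(\Eh\times W)\to A^1(W^2)$ are injective by (1). This is (ii).

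For (i), let $y\in Z_2(W)$. The classes $y$ on $\Eh\times W$ and $(12)y$ on
$W\times\Eh$ agree on $W^2$. By Mayer--Vietoris they come from a class
$w\in H^3(\Eh^2-D_0^2,2)$. After averaging, $w$ is symmetric, and then so is its
boundary
\[
\partial w\in H^4_{D_0^2}(\Eh^2,2)=\Q[D_0]\otimes\Q[D_0].
\]
Enlarging the support to $\Eh\times D_0$ sends $\partial w$ to
\[
\res_2y\in H^4_{\Eh\times D_0}(\Eh^2,2)=\Pic(\Eh)_\Q\otimes\Q[D_0].
\]
Under purity, this change of support is the Gysin map $c\otimes1$. Hence
$(1\otimes c)\res_2y=(c\otimes c)\partial w$ is already symmetric, and equals
$d_2(p(y))$. If it is zero, then $\res_2y=0$, because $c$ is injective on $K_W$.
By (1), $y$ extends to $\Eh^2$. This proves the Main Theorem for $k=2$.

\subsection{Proof of the Main Theorem}\label{proof}

Let $k\ge3$. By hypothesis, $A^0(\Eh^m)=0$ for $1\le m\le k-2$. In this
subsection, a \emph{product of length $m$} has $m$ factors, each equal to $\Eh$
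or to $W$.

\begin{Lem}\label{vanish}
For each product $Y$ of length $k-1$, the restriction $A^0(\Eh^{k-1})\to A^0(Y)$
is surjective, and the restriction $A^1(Y)\to A^1(W^{k-1})$ is injective.
\end{Lem}

\begin{Proof}
For a product $X$, consider the exact sequence
\[
A^0(X\times\Eh)\to A^0(X\times W)\to A^0(X)\otimes K_W\to
A^1(X\times\Eh)\to A^1(X\times W).
\]
We have $A^0(\Eh)=A^0(W)=0$. By induction on the length, and on the number of
factors $W$, the first three terms show that $A^0$ vanishes on all products of
length $1,\ldots,k-2$. So for $X$ of length $k-2$, the first arrow is surjective
and the last is injective. Now change the factors one at a time.
\end{Proof}

\begin{Lem}\label{residues}
Let $y\in Z_k(W)$ with $d_k(p(y))=0$, and put $z:=y|_{W^k}$. Then $\res_jz=0$ for
all $j$.
\end{Lem}

\begin{Proof}
We have $\res_1z=0$, since $z$ comes from $\Eh\times W^{k-1}$. The class
$t:=\res_kz$ is alternating in the coordinates $2,\ldots,k-1$. As $c$ is
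injective on $K_W$, the equation $d_k(p(y))=0$ says that $(12)t=-t$. So $t$ is
alternating under $\fS_{k-1}$. The condition $\Alt z=0$ reads
\[
z=(12)z+(13)z+\dots+(1k)z .
\]
Apply $\res_k$. The last term gives a permutation of $\res_1z=0$, and we find
$t=-(k-2)t$. Hence $t=0$. Since $z$ is alternating in $2,\ldots,k$, the remaining
residues vanish too.
\end{Proof}

\begin{Proofof}{Main Theorem~\ref{main}}
Put $X_j:=\Eh^j\times W^{k-j}$ and $Y_j:=\Eh^{j-1}\times W^{k-j}$. For
$1\le j\le k$, we have the exact sequence
\[
A^0(Y_j)\otimes K_W\xrightarrow{\gamma_j}A^1(X_j)\longrightarrow A^1(X_{j-1})
\xrightarrow{\res_j}A^1(Y_j)\otimes K_W .
\]

(i) Suppose that $z=y|_{W^k}$ has been extended from $X_0$ to $X_{j-1}$. The
$j$-th residue of the extension restricts to $\res_jz$, which is zero by
Lemma~\ref{residues}. By Lemma~\ref{vanish}, that residue is itself zero. So $z$
extends to $X_j$, and after $k$ steps to $X_k=\Eh^k$.

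(ii) The images of the $\gamma_j$ vanish on $W^k$. Conversely, let
$\xi\in A^1(\Eh^k)$ vanish on $X_{j-1}$. Then $\xi|_{X_j}=\gamma_j(a)$ for some
$a$, which by Lemma~\ref{vanish} lifts to $a'\in A^0(\Eh^{k-1})\otimes K_W$. The
class $\xi-\gamma_j(a')$ vanishes on $X_j$. Doing this for $j=1,\ldots,k$ writes
any class vanishing on $W^k$ as a sum of the required form.
\end{Proofof}

\subsection{The range of indices}\label{last}

For a section $s$, and a class $\alpha$ on $\Eh\times Y$ which is odd in the first
coordinate, the projection formula gives
\[
\tr([s]\times\alpha)=\tfrac12\bigl(\alpha(s)-\alpha(-s)\bigr)=\alpha(s). \tag{3}
\]
Theorem~3.5.1 of \cite{W} asserts that the product of $[s]$ with any odd class on
a power of $\Eh$ is alternating. This would give $eI_k=0$. It is deduced from
loc.\ cit., 3.5.2, according to which translations fix odd classes. Both
statements fail.

\begin{Ex}\label{counter}\rm
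Let $E$ be an elliptic curve over a field. Take $B=E$, the constant curve
$\Eh=E\times E$, and the diagonal section $s$. The class $\delta$ of $E\times E$
lies in $H^2(\Eh,1)_-$. Its pull-back $\delta(s)\in\Pic(E)_\Q$ has degree $1$,
while $\delta(0)=0$. So translation by $s$ does not fix $\delta$. By (3), the
product $[s]\times\delta$ has non-zero trace, so it is not alternating.

In the proof of \cite{W}, 3.5.2, the comparison of coefficients lets $[2]_*$ act
on classes from $B$ by $1$. It acts by $4$, and the second identity obtained
there then becomes empty.
\end{Ex}

\begin{Proofof}{Theorem~\ref{range}}
Choose an elliptic curve $E$ over $F$ with an automorphism $\varphi$ such that
$\varphi^2=[-1]$; the curve of invariant $1728$ has one in every characteristic.
In this proof, products are over $F$, and $B$ runs through all smooth connected
$F$-varieties. Put
\[
A^q_m(B):=H^{m+q}(E^m\times B,m)_{-,\ldots,-}.
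\]
By (E3), multiplication by $j$, respectively $r$, copies of $\delta$ gives
injections
\[
H^{-r}(B,j)\hookrightarrow A^{-r}_{2j}(B),\qquad
A^{-r}_m(B)\hookrightarrow A^0_{m+r}(E^r\times B)\qquad(r\ge0). \tag{4}
\]
So it suffices to show that $A^0_n(B)=0$ for all $n\ge1$ and all $B$. This is
true for $n=1$. Let $n\ge2$, assume it for smaller values, and put $k=n+1$. The
groups in $(W_k)$ are of the form $A^{-r}_m(B)$ with $r\ge0$ and $m+r\le k-2$.
They vanish by (4). By assumption, $\varrho_k$ is therefore injective for the
constant curve $E$ over every base.

\emph{Step 1: every alternating class $\alpha\in A^0_n(B)$ is zero.} Over
$B':=(E-E[2])\times B$, the tautological section $s$ is disjoint from $-s$. Take
$P=\{s,-s\}$ and $\beta:=[s]\times\alpha_{B'}$. The class
$e\beta=\frac12(1+(12))\beta$ vanishes on the $k$-th power of the complement of
$P$. Injectivity of $\varrho_k$ gives $e\beta=0$, and so by (3),
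\[
\alpha_{B'}(s)=\tr\beta=\tr(e\beta)=0 .
\]
But $\alpha_{B'}(s)$ is the restriction of $\alpha$ to
$(E-E[2])\times E^{n-1}\times B$. By localization, $\alpha$ is a direct image from
$E[2]_{\rm red}\times E^{n-1}\times B$. It is thus fixed by $[-1]$ in the first
coordinate. Being odd, it is zero.

\emph{Step 2: $A^0_n(B)=0$.} Extend the coefficients to $\mathbb C$, and let
$\varphi_a$ be $\varphi^*$ acting in the $a$-th coordinate. These operators
commute and have square $-1$. Let $L$ be a simultaneous eigenspace, with
eigenvalues $\lambda=(\lambda_1,\ldots,\lambda_n)$, and let $\alpha\in L$.

Suppose that $a\neq b$ and $\lambda_a=\lambda_b$. Then $\varphi_a\varphi_b$ acts
by $-1$ on $\alpha+(ab)\alpha\in L$. By (E3), this class is the product of
$\delta$, in the coordinates $a$ and $b$, with a class in the other coordinates.
Since $\varphi\times\varphi$ fixes $\delta$, the class is also fixed by
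$\varphi_a\varphi_b$. Hence $(ab)\alpha=-\alpha$.

Such transpositions generate the stabilizer of $\lambda$ in $\fS_n$, which
therefore acts on $L$ by the sign. All other permutations move $L$ to other
eigenspaces. So the $L$-component of $\Alt\alpha$ is a non-zero scalar times
$\alpha$. By Step~1, $\Alt\alpha=0$, and thus $\alpha=0$.
\end{Proofof}

\begin{thebibliography}{AHP}

\bibitem[AHP]{AHP} G.~Ancona, A.~Huber, S.~Pepin Lehalleur, \emph{On the relative
motive of a commutative group scheme}, Algebr.\ Geom.\ {\bf 3} (2016), 150--178;
arXiv:1409.3401.

\bibitem[B]{B} A.A.~Beilinson, \emph{Higher regulators of modular curves},
Contemp.\ Math.\ {\bf 55}, Part~I (1986), 1--34.

\bibitem[BL]{BL} A.A.~Beilinson, A.~Levin, \emph{The elliptic polylogarithm},
Proc.\ Sympos.\ Pure Math.\ {\bf 55}, Part~2 (1994), 123--190.

\bibitem[CD]{CD} D.-C.~Cisinski, F.~D\'eglise, \emph{Triangulated categories of
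mixed motives}, Springer, 2019.

\bibitem[De]{De} C.~Deninger, \emph{Higher regulators and Hecke $L$-series of
imaginary quadratic fields I}, Invent.\ Math.\ {\bf 96} (1989), 1--69.

\bibitem[GL]{GL} A.B.~Goncharov, A.M.~Levin, \emph{Zagier's conjecture on
$L(E,2)$}, Invent.\ Math.\ {\bf 132} (1998), 393--432.

\bibitem[J]{J} R.~de Jeu, \emph{Zagier's conjecture and wedge complexes in
algebraic $K$-theory}, Compositio Math.\ {\bf 96} (1995), 197--247.

\bibitem[KRS]{KRS} A.~Kupers, D.~Rudenko, I.~Sierra, \emph{The Goncharov Lie
coalgebra of a field}, arXiv:2606.23863.

\bibitem[So]{So} C.~Soul\'e, \emph{Op\'erations en $K$-th\'eorie alg\'ebrique},
Canad.\ J.\ Math.\ {\bf 37} (1985), 488--550.

\bibitem[W1]{W1} J.~Wildeshaus, \emph{On an elliptic analogue of Zagier's
conjecture}, Duke Math.\ J.\ {\bf 87} (1997), 355--407.

\bibitem[W]{W} J.~Wildeshaus, \emph{On the Eisenstein symbol},
arXiv:math/0006170 (2000).

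\end{thebibliography}

\end{document}
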